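\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\pos}{\mathsf{Poset}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\fil}[1]{\mathord{|}^{#1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\renewcommand{\phi}{\varphi}

\title{Conditional congruences for arbitrary functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beohar, K\"onig, K\"upper, Silva and Wi{\ss}mann characterised behavioural equivalence in the Kleisli category of the reader monad on posets by conditional congruences. They assume a functor that preserves monomorphisms and has a version filter. We show that congruences, once tested on the final chain instead of a quotient, capture behavioural equivalence for every accessible functor, with neither assumption. The same statement for all functors is equivalent to weak Vop\v{e}nka's principle, so it is not provable in ZFC. We also find the optimal bound on the number of refinement steps for finitary functors and at all successor cardinals, and prove that the final chain of every accessible functor on posets converges.
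\end{abstract}

\maketitle

\section{Introduction}

Two subjects from the work of Ji\v{r}\'{\i} Ad\'amek meet in this paper. One is the final chain of a functor \cite{AK95}, which underlies generic minimisation algorithms \cite{ABHKMS12}. The other is weak Vop\v{e}nka's principle \cite{ART88}, a large cardinal axiom about descending chains of graphs. They meet in a question about conditional transition systems.

A conditional transition system (CTS) \cite{ABHKMS12,BKKS20} describes all versions of a software product at once. The versions form a poset $\Phi$, and a running system may upgrade from $\phi$ to any $\psi\le\phi$. Equivalence of states is therefore a family of relations, one for each version, which grows along upgrades.

Beohar, K\"onig, K\"upper, Silva and Wi{\ss}mann \cite{BKKSW18} model such systems as coalgebras in the Kleisli category of the reader monad $(-)^\Phi$ on $\pos$. Their main theorem says that behavioural equivalence is the greatest conditional congruence. It has three hypotheses: the functor preserves monomorphisms, it has a version filter, and the coalgebra preserves upgrades. The first excludes the downset functor, which models simulation. The second excludes the usual functor for deterministic systems.

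Our aim is to find out how far the theorem holds without these hypotheses. Its literal statement does need monomorphisms to be preserved, and no criterion that evaluates the functor only on quotients of the system can repair this (Proposition~\ref{prop:quot}). We therefore test the congruence condition on the maps into the final chain. The resulting \emph{chain congruences} give the old notion of equivalence under the old hypotheses, and we prove the following.
\begin{itemize}
\item For every accessible functor, every extension to the Kleisli category and every coalgebra, behavioural equivalence is the greatest chain congruence. This also holds for functors that preserve monomorphisms or embeddings. The equivalence grows along upgrades under a filter-free condition that is implied by upgrade preservation (Theorem~\ref{thm:main}).
\item The characterisation holds for \emph{all} functors if and only if weak Vop\v{e}nka's principle holds. If the principle fails, there is a counterexample with $18$ states that has a version filter and preserves upgrades (Theorem~\ref{thm:wvp}).
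\item For a finitary functor and a finite system, a countable number of refinement steps suffices, and no countable bound works for all such functors (Theorem~\ref{thm:bound}).
\end{itemize}

The material is arranged as follows. Section~\ref{sec:pre} (\emph{Preliminaries}) fixes notation. Section~\ref{sec:cts} (\emph{Conditional Transition Systems and Congruences}) recalls the theorem of \cite{BKKSW18} and shows the limits of its formulation. Section~\ref{sec:beh} (\emph{Coalgebraic Behavioural Equivalence}) proves the main theorem. Section~\ref{sec:lad} (\emph{The Ladder Functor}) builds the counterexamples. Section~\ref{sec:comp} (\emph{Computing Behavioural Equivalence}) counts refinement steps and proves convergence of the final chain. Section~\ref{sec:con} (\emph{Conclusion, Related and Future Work}) compares our results with the literature.

\section{Preliminaries}\label{sec:pre}

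Functors are proper classes, so we work in G\"odel--Bernays set theory with choice for sets, a conservative extension of ZFC. Throughout, $\Phi$ is a non-empty poset, possibly infinite, and $H$ is an endofunctor on $\pos$.

The monos of $\pos$ are the injective monotone maps. An \emph{embedding} is a monotone map that also reflects the order. Every monotone map factors as the coequaliser of its kernel followed by a mono, and also as a surjection followed by an embedding. A map \emph{merges} a relation if it identifies all related pairs.

For an infinite regular cardinal $\lambda$, a functor is \emph{$\lambda$-accessible} if it preserves $\lambda$-directed colimits. It is \emph{accessible} if this holds for some $\lambda$, and \emph{finitary} if it holds for $\lambda=\omega$. Posets of size less than $\lambda$ are $\lambda$-presentable. That is, a map from such a poset into a $\lambda$-directed colimit factors through some stage, and any two factorisations agree at a later stage.

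\begin{defi}[Kleisli category]
The objects of $\Kl$ are posets. An arrow $f\colon X\kto Y$ is a monotone map $X\times\Phi\to Y$, and we write $f_\phi=f(-,\phi)$. Composition is given by $(g\circ f)_\phi=g_\phi\cdot f_\phi$, where $\cdot$ is composition in $\pos$. The functor $I\colon\pos\to\Kl$ has $(Ig)_\phi=g$. An \emph{extension} of $H$ is a functor $\hat H\colon\Kl\to\Kl$ with $\hat HI=IH$.
\end{defi}

Let $\rho_X\colon X\kto X\times\Phi$ be the arrow given by the identity map. Every $f\colon X\kto Y$ equals $If\circ\rho_X$, where on the right $f$ is read as a map $X\times\Phi\to Y$.

\begin{defi}[Behavioural equivalence]
Let $\alpha\colon X\kto\hat HX$ be a coalgebra. We write $x\sim_\phi y$ if $h_\phi(x)=h_\phi(y)$ for some $\hat H$-coalgebra homomorphism $h$ with domain $(X,\alpha)$.
\end{defi}

\begin{defi}[Final chain]
Put $Z_0=1$, $Z_{i+1}=HZ_i$, and $Z_k=\lim_{i<k}Z_i$ for limit ordinals $k$. The connecting maps $z_{ji}\colon Z_j\to Z_i$, for $i\le j$, are determined by $z_{j+1,i+1}=Hz_{ji}$ and the limit projections. An $H$-coalgebra $\gamma\colon D\to HD$ has a unique \emph{cone} $c^i\colon D\to Z_i$ over this chain with $c^{i+1}=Hc^i\cdot\gamma$.
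\end{defi}

Homomorphisms commute with these cones. Moreover, for $f\colon D\to Z_i$,
\begin{equation}\label{eq:corec}
f=z_{i+1,i}\cdot Hf\cdot\gamma\quad\Longrightarrow\quad f=c^i,
\end{equation}
because $z_{ik}\cdot f=c^k$ follows by induction on $k\le i$.

\begin{defi}[\cite{ART88}]
A graph is a set with a binary relation. \emph{Weak Vop\v{e}nka's principle} (WVP) says that there is no sequence of graphs $(G_i)_{i\in\Ord}$ with exactly one homomorphism $G_j\to G_i$ for $i\le j$ and none for $i>j$.
\end{defi}

WVP is equivalent to the large cardinal axiom ``$\Ord$ is Woodin'' \cite{Wil22}. It is consistent relative to large cardinals. It implies that measurable cardinals exist, so it fails in the constructible universe.

Wilson \cite{Wil20} showed that replacing ``exactly one'' by ``at least one'' gives an equivalent principle. Every locally presentable category embeds fully into graphs \cite[Theorem~2.65]{AR94}. These two facts give the form that we use.

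\begin{thm}[\cite{Wil20,AR94}]\label{thm:wilson}
Assume WVP. Let $(C_i)_{i\in\Ord}$ be objects of a locally presentable category with a morphism $C_j\to C_i$ whenever $i\le j$. Then there is a morphism $C_i\to C_j$ for some $i<j$.
\end{thm}

\section{Conditional Transition Systems and Congruences}\label{sec:cts}

The definitions in this section follow \cite{BKKSW18}. A family $R=(R_\phi)_{\phi\in\Phi}$ of relations on $X$ is \emph{conditional} if $R_\phi\subseteq R_\psi$ whenever $\psi\le\phi$. Inclusions and intersections of families are taken componentwise.

\begin{defi}
A \emph{CTS} consists of a set $X$, a set $A$ of actions and, for each $a\in A$, a conditional family of relations $\xrightarrow{a,\phi}$ on $X$. A \emph{conditional (bi)simulation} is a conditional family $R$ in which each $R_\phi$ is a (bi)simulation for the transitions of version $\phi$.
\end{defi}

\begin{defi}
A \emph{version filter} for $\hat H$ is a family of natural transformations $\fil\psi\colon\hat H\kto\hat H$, for $\psi\in\Phi$, such that
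\begin{itemize}
\item[(V1)] $\hat Hf\circ\fil\psi_X=IH(f_\psi)\circ\fil\psi_X$ for all $f\colon X\kto Y$;
\item[(V2)] for all $X$ and $\phi$, the maps $(\fil\psi_X)_\phi$, $\psi\in\Phi$, are jointly injective.
\end{itemize}
For a coalgebra $\alpha$ put $\alpha^\psi=(\fil\psi_X\circ\alpha)_\psi\colon X\to HX$. The coalgebra \emph{preserves upgrades} if $(\fil\psi_X\circ\alpha)_\phi$ equals $\alpha^\psi$ for $\psi\le\phi$ and is constant for $\psi\not\le\phi$.

A \emph{conditional congruence} is a conditional family $R$ such that each $R_\phi$ is merged by $H\kappa_\phi\cdot\alpha^\phi$, where $\kappa_\phi\colon X\to X/R_\phi$ is the coequaliser of $R_\phi$.
\end{defi}

In \cite{BKKSW18}, (V1) is stated for $f=\rho_X$. The general case follows by composing with $IHf$.

\begin{thm}[{\cite[Section~5.2]{BKKSW18}}]\label{thm:old}
Suppose that $H$ preserves monos, $\hat H$ has a version filter and $\alpha$ preserves upgrades. Then $x\sim_\phi y$ iff $x\mathrel{R_\phi}y$ for some conditional congruence $R$.
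\end{thm}

\begin{exa}\label{exa:basic}\leavevmode
\begin{enumerate}
\item Let $F$ be a functor on $\pos$ such that each $FY$ has a least element $\bot$, preserved by all $Ff$. Such an element can always be adjoined. Put
\[
HY=\prod_{\psi\in\Phi}FY,\qquad(\hat Hf)_\phi=\prod_{\psi\in\Phi}Ff_\psi .
\]
Keeping coordinate $\psi$ and setting all others to $\bot$ defines a version filter. Any family of coalgebras $\gamma_\psi\colon X\to FX$ yields an upgrade-preserving $\alpha$: coordinate $\psi$ of $\alpha_\phi(x)$ is $\gamma_\psi(x)$ if $\psi\le\phi$, and $\bot$ otherwise.

\item A CTS is such a family for $F=\cD^A$ and discrete $X$. Here $\cD Y$ is the poset of downsets of $Y$, and $\cD f(S)={\downarrow}f[S]$. This functor preserves embeddings. It does not preserve monos, as a bijection from the two-element antichain to the two-element chain shows. The functor of connected components is finitary and preserves neither.

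\item Let $HY=C\times Y$ with $C\ne\emptyset$, and $(\hat Hf)_\phi=\id_C\times f_\phi$. If $|\Phi|\ge2$, there is no version filter. Indeed, naturality for the maps $1\to Y$ forces $\fil\psi$ to fix the second component, and then (V1) gives $f_\phi=f_\psi$ for every $f$.
\end{enumerate}
\end{exa}

For $\Phi=1$ we have $\Kl=\pos$, the identity is a version filter, and all coalgebras preserve upgrades. Quotients are inadequate already in this case.

\begin{prop}\label{prop:quot}
Let $\Phi=1$.
\begin{enumerate}
\item Suppose that $m\colon Y\to C$ is a mono, $Y\neq\emptyset$, and $Hm$ is not a mono. Then the conclusion of Theorem~\ref{thm:old} fails for the functor $C+H$.
\item For each $n\ge4$ there are two finitary functors that agree on posets with at most $n$ elements, and a common four-state coalgebra on which their behavioural equivalences differ.
\end{enumerate}
\end{prop}

\begin{proof}
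(1) Choose $b\ne b'$ with $Hm(b)=Hm(b')$. Let $X=Y+\{x,x'\}$, with injection $\iota\colon Y\to X$. Put $\alpha(y)=m(y)$, $\alpha(x)=H\iota(b)$ and $\alpha(x')=H\iota(b')$. The map $h=m+{!}\colon X\to C+1$ is a homomorphism if each $c\in C$ is given the transition $c$ and the extra point is given $H(h\cdot\iota)(b)=H(h\cdot\iota)(b')$. So $x\sim x'$.

A congruence $R$ relates elements of $Y$ only to themselves, because $m$ is injective. If it relates $x$ and $x'$, then $\kappa\cdot\iota$ is the injection $Y\to Y+1$, which splits. Then $H(\kappa\cdot\iota)$ is injective and identifies $b$ with $b'$, a contradiction.

(2) Let $d$ denote distance in the comparability graph of a poset. Monotone maps do not increase it. Let $C$ be the fence $c_0<c_1>c_2<\cdots$ ending in $c_n$. Let $D_kY$ be the discrete poset $Y\times Y\times\{0,1\}$, with $(y,y',0)$ and $(y,y',1)$ identified when $d(y,y')\le k$. The functors $C+D_{n-1}$ and $C+D_n$ are finitary and agree on posets with at most $n$ elements.

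On the discrete poset $\{s,t,x_0,x_1\}$ put $\alpha(s)=c_0$, $\alpha(t)=c_n$ and $\alpha(x_\epsilon)=(s,t,\epsilon)$. For $C+D_n$, the map into $C+1$ that sends $s,t$ to $c_0,c_n$ and both $x_\epsilon$ to the extra point is a homomorphism, with transitions chosen as in (1). For $C+D_{n-1}$, any homomorphism $h$ into $(Y,\beta)$ has $d(hs,ht)\ge d(\beta hs,\beta ht)=n$. Hence $\beta hx_0\ne\beta hx_1$.
\end{proof}

\section{Coalgebraic Behavioural Equivalence}\label{sec:beh}

Fix an arbitrary extension $\hat H$ of $H$ and an arbitrary coalgebra $\alpha\colon X\kto\hat HX$.

\subsection{Observations}

\begin{defi}
An \emph{observation} is an arrow $t\colon X\kto Y$, that is, a monotone map $X\times\Phi\to Y$, taken up to isomorphism of $Y$. Its \emph{kernel} is the family $\ker t=(\ker t_\phi)_{\phi\in\Phi}$, and its \emph{refinement} is $\partial t=\hat Ht\circ\alpha$. We write $s\sqsubseteq t$ if $t=g\cdot s$ for some monotone map $g$.
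\end{defi}

Every set of observations has a least upper bound for $\sqsubseteq$, namely its wide pushout. Put $\alpha'=\partial\rho_X\colon X\times\Phi\to H(X\times\Phi)$. From $t=It\circ\rho_X$ we obtain
\[
\partial t=Ht\cdot\alpha'.
\]
So $\partial$ is monotone for $\sqsubseteq$. Also, $t\sqsubseteq\partial t$ holds exactly when $t$ is a homomorphism from $(X\times\Phi,\alpha')$ into some $H$-coalgebra. The next lemma is an instance of the reflection used in \cite{ABHKMS12}.

\begin{lem}\label{lem:refl}
We have $x\sim_\phi y$ iff $t_\phi(x)=t_\phi(y)$ for some observation $t$ with $t\sqsubseteq\partial t$.
\end{lem}

\begin{proof}
$(\Leftarrow)$ If $\partial t=g\cdot t$, then $t$ is an $\hat H$-coalgebra homomorphism into $(Y,Ig)$.

$(\Rightarrow)$ Let $h\colon(X,\alpha)\kto(Y,\beta)$ be a homomorphism and put $t=\rho_Y\circ h$. Then $\ker t=\ker h$, and $\partial t=\hat H\rho_Y\circ\beta\circ h=I\beta'\circ t$.
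\end{proof}

The following lemma is from \cite[Section~5.2]{BKKSW18}. We include a proof to show that it needs no hypothesis on $H$.

\begin{lem}\label{lem:filter}
If $\alpha$ preserves upgrades for some version filter, then every observation $t$ satisfies
\[
\ker(\partial t)_\phi=\bigcap_{\psi\le\phi}\ker(Ht_\psi\cdot\alpha^\psi).
\]
\end{lem}

\begin{proof}
Naturality and (V1) give $(\fil\psi_Y)_\phi\cdot(\partial t)_\phi=Ht_\psi\cdot(\fil\psi_X\circ\alpha)_\phi$. The right side is $Ht_\psi\cdot\alpha^\psi$ if $\psi\le\phi$, and constant otherwise. Now apply (V2).
\end{proof}

\subsection{Chain Congruences}

Let $a^i\colon X\times\Phi\to Z_i$ be the cone of $(X\times\Phi,\alpha')$. Thus $a^{i+1}=\partial a^i$, and $a^j\sqsubseteq a^i$ for $i\le j$.

\begin{defi}
A family $R$ of relations on $X$ is a \emph{chain congruence} if, for every ordinal $i$,
\[
R\subseteq\ker a^i\quad\Longrightarrow\quad R\subseteq\ker\partial a^i .
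\]
The coalgebra $\alpha$ is \emph{hereditary} if $\ker\partial t$ is conditional whenever $\ker t$ is.
\end{defi}

Neither notion mentions a filter. By Lemma~\ref{lem:filter}, upgrade-preserving coalgebras are hereditary. For discrete $\Phi$, all coalgebras are hereditary.

To compare the two kinds of congruence, let $\alpha$ preserve upgrades and let $R$ be conditional. By Lemma~\ref{lem:filter},
\begin{equation}\label{eq:local}
R\subseteq\ker\partial a^i\quad\Longleftrightarrow\quad Ha^i_\phi\cdot\alpha^\phi\text{ merges }R_\phi\text{ for every }\phi .
\end{equation}
So a chain congruence is checked version by version, with $a^i_\phi$ in place of $\kappa_\phi$. If $R\subseteq\ker a^i$, then $a^i_\phi$ factors through $\kappa_\phi$. Hence every conditional congruence is a chain congruence.

\begin{lem}\label{lem:approx}
The family ${\approx}=\bigcap_i\ker a^i$ is the greatest chain congruence, and it contains $\sim$. It is conditional if $\alpha$ is hereditary.
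\end{lem}

\begin{proof}
The family $\ker a^0$ is total, and $\ker a^k=\bigcap_{i<k}\ker a^i$ for limits $k$. By induction, every chain congruence is contained in every $\ker a^i$, and for hereditary $\alpha$ every $\ker a^i$ is conditional. Clearly $\approx$ is a chain congruence. If $t\sqsubseteq\partial t$, then $t$ is a homomorphism, so $t\sqsubseteq a^i$ for all $i$. Lemma~\ref{lem:refl} now gives ${\sim}\subseteq{\approx}$.
\end{proof}

The difficulty is the inclusion ${\approx}\subseteq{\sim}$. In general $\ker a^i$ does not determine $\ker a^{i+1}$, because elements of $Z_i$ outside the image of $a^i$ can cause identifications in $HZ_i$. We therefore record more about $a^i$ than its kernel.

\begin{defi}
A \emph{basis} for $\alpha$ is a set $\cS$ of observations such that
\begin{itemize}
\item[(B1)] $\cS$ contains the coequaliser of each pair of points of $X\times\Phi$;
\item[(B2)] if $w\in\cS$ and $w\sqsubseteq\partial t$, then some $w'\in\cS$ satisfies $w'\sqsubseteq t$ and $w\sqsubseteq\partial w'$.
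\end{itemize}
\end{defi}

\begin{lem}\label{lem:basis}
Let $\cS$ be a basis and put $\cS_i=\{w\in\cS\mid w\sqsubseteq a^i\}$. There are an ordinal $i<|\cS|^+$ and an upper bound $h$ of $\cS_i$ with $h\sqsubseteq\partial h$. For this $i$ we have ${\sim}=\ker a^i$.
\end{lem}

\begin{proof}
The sets $\cS_i$ decrease, so $\cS_i=\cS_{i+1}$ for some $i<|\cS|^+$. Let $h$ be the least upper bound of $\cS_i$. Each $w\in\cS_i$ satisfies $w\sqsubseteq a^{i+1}=\partial a^i$. By (B2) there is a $w'\in\cS_i$ with $w\sqsubseteq\partial w'\sqsubseteq\partial h$. So $\partial h$ is an upper bound of $\cS_i$, and $h\sqsubseteq\partial h$.

If $a^i$ identifies $(x,\phi)$ and $(y,\phi)$, then the coequaliser of these points lies in $\cS_i$, so $h$ identifies them too. Thus $\ker a^i\subseteq{\sim}$ by Lemma~\ref{lem:refl}. The reverse inclusion is in Lemma~\ref{lem:approx}.
\end{proof}

\begin{lem}\label{lem:bases}
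Each of the following sets is a basis:
\begin{itemize}
\item[(a)] the regular epis with domain $X\times\Phi$, if $H$ preserves monos;
\item[(b)] the surjective observations, if $H$ preserves embeddings;
\item[(c)] the observations with codomain of size less than $\lambda$, if $H$ is $\lambda$-accessible and $|X\times\Phi|<\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
(B1) is clear. For (B2), let $t\colon X\times\Phi\to Y$ and suppose $\partial t=g\cdot w$ with $w\in\cS$. In each case we factor $t=m\cdot w'$ with $w'\in\cS$, so that $g\cdot w=Hm\cdot\partial w'$.

(a) Take $w'$ to be a regular epi and $m$ a mono. Since $Hm$ is injective, $\partial w'$ identifies all pairs that $w$ identifies. As $w$ is the coequaliser of these pairs, $w\sqsubseteq\partial w'$.

(b) Take $w'$ surjective and $m$ an embedding. Since $Hm$ reflects the order, $w(u)\le w(v)$ implies $\partial w'(u)\le\partial w'(v)$. As $w$ is surjective, $w\sqsubseteq\partial w'$.

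(c) The poset $Y$ is the $\lambda$-directed colimit of its subposets $m\colon Y'\hookrightarrow Y$ that have size less than $\lambda$ and contain the image of $t$. Hence $HY$ is the colimit of the $HY'$. The codomain of $w$ is $\lambda$-presentable, so $g=Hm\cdot g'$ for one such $m$. Let $w'$ be the corestriction of $t$ to $Y'$. The maps $g'\cdot w$ and $\partial w'$ agree after $Hm$. Since $X\times\Phi$ is $\lambda$-presentable, they agree once $Y'$ is enlarged.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\hat H$ be any extension of $H$ and $\alpha$ any $\hat H$-coalgebra. Assume at least one of the following:
\begin{itemize}
\item[(a)] $H$ preserves monos;
\item[(b)] $H$ preserves embeddings;
\item[(c)] $H$ is accessible;
\item[(d)] WVP holds.
\end{itemize}
Then:
\begin{enumerate}
\item Behavioural equivalence is the greatest chain congruence, and it equals $\ker a^i$ for some ordinal $i$.
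\item If $\alpha$ is hereditary, in particular if it preserves upgrades, then $x\sim_\phi y$ iff $x\mathrel{R_\phi}y$ for some conditional chain congruence $R$.
\item In case \textup{(a)}, if $\alpha$ preserves upgrades, then $\sim$ is also the greatest conditional congruence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{lem:approx} it suffices to find $i$ with $\ker a^i\subseteq{\sim}$. In cases (a)--(c), use Lemmas~\ref{lem:basis} and~\ref{lem:bases}. In case (c) we choose $\lambda>|X\times\Phi|$, which is possible because $\lambda$-accessibility persists when $\lambda$ grows.

In case (d), regard the $a^i$ as objects of the coslice category $(X\times\Phi)/\pos$. This category is locally presentable \cite[Proposition~1.57]{AR94}, and it has a morphism $s\to t$ iff $s\sqsubseteq t$. Theorem~\ref{thm:wilson} gives $i<j$ with
\[
a^i\sqsubseteq a^j\sqsubseteq a^{i+1}=\partial a^i .
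\]
So $\ker a^i\subseteq{\sim}$ by Lemma~\ref{lem:refl}.

(2) This follows from (1) and the last claim of Lemma~\ref{lem:approx}.

(3) Conditional congruences are chain congruences, so they are contained in $\sim$. Conversely, ${\sim}=\ker a^i=\ker\partial a^i$ is conditional. Write $a^i_\phi=m\cdot\kappa_\phi$, where $\kappa_\phi$ is the coequaliser of $\sim_\phi$ and $m$ is a mono. By \eqref{eq:local}, $Hm\cdot H\kappa_\phi\cdot\alpha^\phi$ merges $\sim_\phi$. Since $Hm$ is injective, so does $H\kappa_\phi\cdot\alpha^\phi$.
\end{proof}

Part (3) is Theorem~\ref{thm:old}. Part (1) applies to Example~\ref{exa:basic}(3), which has no filter. Part (2) applies to Example~\ref{exa:basic}(1) for every accessible $F$.

\begin{exa}
Model a CTS as in Example~\ref{exa:basic}(2), so that case (b) applies. Write $x\preceq^i_\phi y$ for $a^i_\phi(x)\le a^i_\phi(y)$. Then $x\preceq^{i+1}_\phi y$ iff, for all $\psi\le\phi$, every transition $x\xrightarrow{a,\psi}x'$ is matched by some $y\xrightarrow{a,\psi}y'$ with $x'\preceq^i_\psi y'$. These relations decrease to the greatest conditional simulation. Hence $\sim$ is mutual conditional similarity. The greatest conditional congruence, by contrast, is conditional bisimilarity, because quotients of $X$ are discrete.
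\end{exa}

Part (2) keeps a hypothesis on $\alpha$. No choice of functor makes such a hypothesis unnecessary, except by making the effect of upgrades on equivalence invisible.

\begin{prop}
Let $\hat H$ be any extension and let $\phi,\psi\in\Phi$. If ${\sim_\phi}\subseteq{\sim_\psi}$ in every $\hat H$-coalgebra, then ${\sim_\phi}={\sim_\psi}$ in every $\hat H$-coalgebra.
\end{prop}

\begin{proof}
Write $u\equiv v$ if two states of an $H$-coalgebra are identified by some homomorphism. Pushouts of $H$-coalgebras exist, so $\equiv$ is an equivalence relation and is preserved by homomorphisms.

Given $(X,\alpha)$, put $D=X\times\Phi$ and form the coproduct $X+D$ of $(X,\alpha)$ and $(D,I\alpha')$. Its observation $g=[\rho_X,\id]\colon X+D\kto D$ satisfies $\partial g=\alpha'\cdot g$. For $x\in X$ and $d=(x,\phi)$ we have $g_\phi(x)=g_\phi(d)$. So $x\sim_\phi d$, and by assumption $x\sim_\psi d$. By Lemma~\ref{lem:refl}, $(x,\psi)\equiv(d,\psi)$ in $(X+D)\times\Phi$. Applying $g$ gives $(x,\psi)\equiv(x,\phi)$ in $(D,\alpha')$. This holds for all $x$, so ${\sim_\phi}={\sim_\psi}$ by Lemma~\ref{lem:refl}.
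\end{proof}

\section{The Ladder Functor}\label{sec:lad}

We now show that WVP is exactly what Theorem~\ref{thm:main} needs for arbitrary functors. The idea is to identify two states in the presence of a certain subposet. Each stage of the final chain will contain such a subposet, but no coalgebra will.

Let $P$ be a non-empty discrete poset. A \emph{$P$-poset} is a poset $Y$ with a map $p\colon P\to Y$, whose values are called \emph{constants}. A \emph{$P$-map} is a monotone map that preserves the constants.

\begin{defi}
Let $\xi$ be an ordinal or $\Ord$. A \emph{ladder} of length $\xi$ consists of $P$-posets $A_i$ for $i<\xi$, $P$-posets $B_i$ for ordinals $i\le\xi$, and a functorial system of $P$-maps $b_{ji}\colon B_j\to B_i$ for $i\le j$. We require, for all $i<\xi$:
\begin{itemize}
\item[(L1)] there is a $P$-map $A_i\to B_i$;
\item[(L2)] there is no $P$-map $A_i\to B_{i+1}$;
\item[(L3)] every element of $A_i$ is greater than or equal to some constant.
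\end{itemize}
\end{defi}

\begin{lem}\label{lem:ladder}
Given a ladder of length $\xi$ and a version $\psi_0\in\Phi$, there are a functor $H$, an extension with a version filter, and an upgrade-preserving coalgebra on the discrete poset $X=P+\{0,1\}$ such that
\[
0\not\sim_{\psi_0}1\qquad\text{and}\qquad a^j_{\psi_0}(0)=a^j_{\psi_0}(1)\quad\text{for all }j<\xi .
\]
If $P$ and all $A_i$ have size less than $\lambda$, then $H$ is $\lambda$-accessible.
\end{lem}

\begin{proof}
\emph{The functor.} The \emph{rank} $r(Y,p)$ of a $P$-poset is the least $i<\xi$ for which there is a $P$-map $A_i\to Y$, or $\infty$ if there is none. Ranks cannot increase along $P$-maps. Put
\[
K_\infty=X,\qquad K_r=B_{r+1}+\{*\}\quad(r<\xi).
\]
For $s\le r$ define $k_{rs}\colon K_r\to K_s$ as follows. If $r<\xi$, it is $b_{r+1,s+1}+\id$. If $s<r=\infty$, it sends $P$ to the constants of $B_{s+1}$ and $0,1$ to $*$. Finally, $k_{\infty\infty}=\id$. These maps form a functorial system.

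Let $HY$ be the coproduct $\coprod_{p\colon P\to Y}K_{r(Y,p)}$ with a new least element $\bot$. For $f\colon Y\to Y'$ put $Hf(\bot)=\bot$ and
\[
Hf(p,u)=(f\cdot p,\,k_{rs}(u)),\qquad\text{where }r=r(Y,p)\text{ and }s=r(Y',f\cdot p).
\]

Suppose that $P$ and all $A_i$ are $\lambda$-presentable and that $Y$ is a $\lambda$-directed colimit. Then each $p\colon P\to Y$ comes from some stage, uniquely up to passing to a later stage. Its rank equals $r(Y,p)$ at all sufficiently late stages, and from there on the connecting maps on its summand are identities. So $H$ preserves the colimit.

\emph{The coalgebra.} Let $e\colon P\to X$ be the inclusion. Since $X$ is discrete, it has a $P$-map into every $B_{i+1}$. So $r(X,e)=\infty$ by (L2), and we can define $\gamma\colon X\to HX$ by $\gamma(x)=(e,x)$. For any map $h\colon X\to Y$, with $p=h\cdot e$ and $r=r(Y,p)$, we get
\begin{equation}\label{eq:step}
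(Hh\cdot\gamma)(x)=(p,k_{\infty r}(x)).
\end{equation}
In particular, $Hh\cdot\gamma$ identifies $0$ and $1$ iff $r\ne\infty$.

\emph{No homomorphism identifies $0$ and $1$.} Suppose that $h\colon(X,\gamma)\to(Y,\beta)$ does. Then so does $Hh\cdot\gamma=\beta\cdot h$. Hence $r\neq\infty$, and there is a $P$-map $f\colon A_r\to Y$. By \eqref{eq:step}, $\beta\cdot f$ sends the constants of $A_r$ to those of the copy of $B_{r+1}$ in summand $p$. This copy is upward closed in $HY$, so by (L3) it contains the whole image of $\beta\cdot f$. This contradicts (L2).

\emph{The final chain identifies $0$ and $1$.} Let $c^j\colon X\to Z_j$ be the cone of $(X,\gamma)$. Make $Z_j$ a $P$-poset through $p_j=c^j\cdot e$, and let $r_j$ be its rank. By recursion on $j<\xi$ we construct $P$-maps $g_j\colon B_j\to Z_j$ with
\[
z_{ji}\cdot g_j=g_i\cdot b_{ji}\qquad(i\le j).
\]
There is only one choice for $g_0$. At a limit $j$, the maps $g_i\cdot b_{ji}$ form a cone and induce $g_j$. Given $g_j$, (L1) yields $r_j\le j$, and we put
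\[
g_{j+1}(u)=(p_j,\,b_{j+1,r_j+1}(u)).
\]
This is a $P$-map by \eqref{eq:step}. For $i<j$, the map $z_{j+1,i+1}=Hz_{ji}$ sends $g_{j+1}(u)$ to
\[
(p_i,\,b_{j+1,r_i+1}(u))=g_{i+1}(b_{j+1,i+1}(u)).
\]
This is the required equation at successor indices. At index $0$ it is trivial, and at limit indices it follows by composing with the limit projections.

Thus $r_j\ne\infty$ for all $j<\xi$. By \eqref{eq:step}, $c^{j+1}$ identifies $0$ and $1$, and hence so does $c^j$.

\emph{Adding versions.} Define an extension by $(\hat Hf)_\phi=H(f_{\psi_0})$. Let $\fil{\psi_0}$ be the identity, and let $\fil\psi$ be constantly $\bot$ for $\psi\ne\psi_0$. This is a version filter, because each $Hf$ preserves $\bot$. Let $\alpha_\phi=\gamma$ if $\psi_0\le\phi$, and let $\alpha_\phi$ be constantly $\bot$ otherwise. Then $\alpha$ is monotone in $\phi$ and preserves upgrades.

We have $(\partial t)_{\psi_0}=Ht_{\psi_0}\cdot\gamma$, so $a^j_{\psi_0}=c^j$ by induction. Any $\hat H$-coalgebra homomorphism $h\colon(X,\alpha)\kto(Y,\beta)$ gives an $H$-coalgebra homomorphism $h_{\psi_0}\colon(X,\gamma)\to(Y,\beta_{\psi_0})$. Both claims follow.
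\end{proof}

To obtain ladders from graphs, we need an encoding that monotone maps cannot collapse.

\begin{lem}\label{lem:code}
For $|P|=16$ there is a functor $W$ from graphs to $P$-posets with the following properties. Each $WG$ satisfies \textup{(L3)}, $WG$ is finite when $G$ is, and there is a $P$-map $WG\to WG'$ only if there is a homomorphism $G\to G'$.
\end{lem}

\begin{proof}
Let $P=\{l_s,l'_s,u_s,u'_s\mid 1\le s\le4\}$ and $G=(V,E)$. The elements of $WG$ are the constants and elements of four \emph{sorts}:
\[
(v,1),\quad(v,2),\quad((v,v),3)\quad\text{for }v\in V,\qquad((v,v'),4)\quad\text{for }(v,v')\in E .
\]
The order is generated by
\[
(v,1),(v',2)<((v,v'),s)\quad(s=3,4),\qquad l_s,l'_s<y<u_s,u'_s\quad(y\text{ of sort }s).
\]
Graph homomorphisms act in the evident way.

We claim that the elements above both $l_s,l'_s$ and below both $u_s,u'_s$ are exactly those of sort $s$. No constant qualifies, since each constant is minimal or maximal. An element of another sort can be above $l_s$ only if $s\le2$, and below $u_s$ only if $s\ge3$. This proves the claim.

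Hence a $P$-map $WG\to WG'$ preserves sorts. Let $f_1,f_2\colon V\to V'$ be its actions on sorts $1$ and $2$. By monotonicity it sends $((v,v'),s)$ to $((f_1v,f_2v'),s)$. For $s=3$ this gives $f_1=f_2$. For $s=4$ it shows that $f_1$ is a homomorphism.
\end{proof}

\begin{thm}\label{thm:wvp}
For each non-empty poset $\Phi$, the following are equivalent.
\begin{enumerate}
\item WVP holds.
\item For every functor on $\pos$, every extension and every coalgebra, behavioural equivalence is the greatest chain congruence.
\item For every extension with a version filter and every upgrade-preserving coalgebra with $18$ states, each conditional chain congruence is contained in behavioural equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ is Theorem~\ref{thm:main}, and $(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$ Suppose that $(G_i)_{i\in\Ord}$ refutes WVP. The unique homomorphisms $G_j\to G_i$ form a functorial system. By Lemma~\ref{lem:code}, $A_i=B_i=WG_i$ is a ladder of length $\Ord$. Lemma~\ref{lem:ladder} gives an upgrade-preserving coalgebra with $18$ states in which $0\approx_{\psi_0}1$ but $0\not\sim_{\psi_0}1$. By Lemma~\ref{lem:approx}, $\approx$ is a conditional chain congruence, so (3) fails.
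\end{proof}

\section{Computing Behavioural Equivalence}\label{sec:comp}

By Theorem~\ref{thm:main}, iterating $\partial$ along the final chain computes behavioural equivalence. If $X$ and $\Phi$ are finite and $H$ preserves monos or embeddings, then the basis of Lemma~\ref{lem:bases} is finite, and finitely many steps suffice. For accessible functors the answer is different.

\begin{thm}\label{thm:bound}
Let $H$ be $\lambda$-accessible and $|X\times\Phi|<\lambda$. Then ${\sim}=\ker a^i$ for some
\[
i<(2^{<\lambda})^+ .
\]
If $\lambda$ is $\omega$ or a successor cardinal, this bound is optimal for every $\Phi$ with $|\Phi|<\lambda$, even among upgrade-preserving coalgebras. In particular, the optimal bound for finitary functors and finite systems is $\omega_1$.
\end{thm}

\begin{proof}
For $\lambda=\omega$, the basis in Lemma~\ref{lem:bases}(c) is countable. For larger $\lambda$ and infinite $\mu$ with $|X\times\Phi|\le\mu<\lambda$, at most $2^\mu$ observations have a codomain of size at most $\mu$. In both cases $|\cS|\le2^{<\lambda}$, and Lemma~\ref{lem:basis} gives the bound.

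For optimality, let $\xi<(2^{<\lambda})^+$. By Lemma~\ref{lem:ladder} it suffices to find a ladder of length $\xi$ in which $P$ and all $A_i$ have size less than $\lambda$. In both ladders below, the $b_{ji}$ are inclusions.

If $\lambda=\omega$, then $\xi$ is countable. Choose directed cycles $C_i$, for $i<\xi$, of distinct prime lengths. They are connected, and there is no homomorphism between two different ones. By Lemma~\ref{lem:code},
\[
A_i=WC_i,\qquad B_i=W\Bigl(\coprod_{i\le j<\xi}C_j\Bigr)
\]
is a ladder.

If $\lambda=\mu^+$, then $|\xi|\le2^\mu$. Let $P=\mu\times2$, and let $Q_i\subseteq P$, for $i<\xi$, be the graphs of distinct functions $\mu\to2$. Take new points $y_i$, with $y_i$ above exactly the constants in $Q_i$. Put
\[
A_i=P\cup\{y_i\},\qquad B_i=P\cup\{y_j\mid i\le j<\xi\}.
\]
No $Q_i$ is contained in another, so $Q_i$ has no upper bound in $B_{i+1}$. This gives (L2). Conditions (L1) and (L3) are clear.
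\end{proof}

Although the iteration can be transfinite, equivalence always has a coinductive witness made of finite posets.

\begin{cor}\label{cor:finite}
Let $H$ be finitary, and let $X$ and $\Phi$ be finite. Then $x\sim_\phi y$ iff there are observations $w_0,w_1,\dots$ with finite codomains such that $w_0(x,\phi)=w_0(y,\phi)$ and $w_n\sqsubseteq\partial w_{n+1}$ for all $n$.
\end{cor}

\begin{proof}
$(\Leftarrow)$ The least upper bound $h$ of the $w_n$ satisfies $h\sqsubseteq\partial h$, so Lemma~\ref{lem:refl} applies.

$(\Rightarrow)$ Take the basis of Lemma~\ref{lem:bases}(c) and an $i$ with $\cS_i=\cS_{i+1}$. Start with the coequaliser $w_0\in\cS_i$ of $(x,\phi)$ and $(y,\phi)$, and apply (B2) repeatedly.
\end{proof}

Finally, one stage of the chain serves all coalgebras at once. This removes the preservation of monos from Worrell's convergence theorem \cite{Wor99} in the case of posets.

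\begin{thm}\label{thm:conv}
If $H\colon\pos\to\pos$ is accessible, then $z_{\mu+1,\mu}$ is invertible for some ordinal $\mu$. Consequently ${\sim}=\ker a^\mu$ for every $\Phi$, every extension and every coalgebra.
\end{thm}

\begin{proof}
The category of $H$-coalgebras is accessible and cocomplete, hence locally presentable, so it has a final object $(T,\tau)$ \cite{MP89,AR94}. Let $c^i\colon T\to Z_i$ be its cone. Choose $\lambda>|T|$ such that $H$ is $\lambda$-accessible.

\emph{Some $c^i$ is an embedding.} Apply Lemmas~\ref{lem:basis} and~\ref{lem:bases}(c) to $(T,\tau)$ with $\Phi=1$, obtaining $i$ and $h$. The corestriction $w$ of $c^i$ to its image lies in $\cS_i$, so $h$ factors through $w$. As a homomorphism out of a final coalgebra, $h$ is a split mono. So $w$ is a split mono, and $c^i$ is an embedding.

\emph{For each $\nu$ there is a $j>\nu$ with $z_{j\nu}[Z_j]\subseteq c^\nu[T]$.} Let $\cU_j$ be the set of maps $u\colon U\to Z_\nu$, up to isomorphism of $U$, that have $|U|<\lambda$ and factor through $z_{j\nu}$. These sets decrease, so $\cU_j=\cU_{j+1}$ for some $j>\nu$.

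Given $u\in\cU_j$, write $u=z_{j+1,\nu}\cdot g$ with $g\colon U\to HZ_j$. By accessibility, $g=Hm\cdot g'$ for a subposet $m\colon U'\hookrightarrow Z_j$ of size less than $\lambda$. Then $u'=z_{j\nu}\cdot m$ lies in $\cU_j$, and
\[
u=z_{\nu+1,\nu}\cdot Hu'\cdot g'.
\]
The maps $g'$ make the coproduct of the domains of all $u\in\cU_j$ into a coalgebra. By \eqref{eq:corec}, the copairing of these $u$ is its cone map into $Z_\nu$, and so it factors through $c^\nu$. Taking $U=1$ gives the claim.

\emph{Convergence.} Starting from $\nu_0=i$, use the last claim to choose $\nu_0<\nu_1<\cdots$, and let $\mu=\sup_n\nu_n$. For $y\in Z_\mu$, each projection $z_{\mu\nu_n}(y)$ equals $c^{\nu_n}(t_n)$ for some $t_n\in T$. Since $c^{\nu_0}$ is injective, all $t_n$ coincide, and $y=c^\mu(t_0)$. Thus $c^\mu$ is a surjective embedding, that is, an isomorphism. By Lambek's lemma, so is $c^{\mu+1}=Hc^\mu\cdot\tau$. Hence $z_{\mu+1,\mu}$ is invertible.

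For any $\hat H$-coalgebra we now have $a^\mu\sqsubseteq\partial a^\mu$. Lemmas~\ref{lem:refl} and~\ref{lem:approx} give ${\sim}=\ker a^\mu$.
\end{proof}

\section{Conclusion, Related and Future Work}\label{sec:con}

Chain congruences characterise behavioural equivalence in $\Kl$ for every accessible functor, with no version filter and no preservation of monos. For all functors, the characterisation is equivalent to WVP. Some hypothesis on the coalgebra is still needed for the equivalence to grow along upgrades, and heredity suffices.

The closest work is \cite{BKKSW18}, from which we take the setting, version filters and Lemma~\ref{lem:filter}. Among later coalgebraic treatments of CTSs, \cite{BKKM22} gives a fibrational and logical account of the case without upgrades, and \cite{LBK24} studies decorated trace semantics.

Cases (a) and (b) of Theorem~\ref{thm:main} adapt standard arguments. Staton \cite{Sta11} compares congruences, kernels of homomorphisms and the final chain under preservation hypotheses, and notes that natural functors on posets fail to preserve monos. For simulation as the behavioural order of coalgebras on posets, see \cite{Lev11,FMS21}. To our knowledge, cases (c) and (d), Theorem~\ref{thm:wvp}, and the results of Section~\ref{sec:comp} are new. Sequences of finitely presentable objects like those in Corollary~\ref{cor:finite} were used to construct final coalgebras in \cite{KMV11}.

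The convergence results for accessible functors that we know of impose further preservation conditions. Worrell \cite{Wor99} assumes that monos are preserved. Ad\'amek, Milius and Moss \cite{AMM23} obtain convergence in $\omega+\omega$ steps for finitary functors on $\pos$ that preserve non-empty binary intersections. Theorem~\ref{thm:conv} gives convergence without such conditions, and Theorem~\ref{thm:bound} shows that no countable number of steps then suffices for all finitary functors.

Ladders are in the spirit of earlier examples on other categories. Ad\'amek and Trnkov\'a \cite{AT11} give a functor on graphs whose chain does not reach its final coalgebra. Ad\'amek and Sousa \cite{AS26} give finitary functors with arbitrarily late convergence, on locally finitely presentable categories that fail a descending chain condition. Encoding graphs by posets with constants is a familiar device from constraint satisfaction \cite{FV98}.

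Two quantitative questions remain open here. We have not determined the optimal bound in Theorem~\ref{thm:bound} at uncountable regular limit cardinals. Nor have we determined the least ordinal $\mu$ that works in Theorem~\ref{thm:conv}.

\begin{thebibliography}{99}

\bibitem{ABHKMS12} J.~Ad\'amek, F.~Bonchi, M.~H\"ulsbusch, B.~K\"onig, S.~Milius and A.~Silva. A coalgebraic perspective on minimization and determinization. In \emph{FoSSaCS}, 2012.

\bibitem{AK95} J.~Ad\'amek and V.~Koubek. On the greatest fixed point of a set functor. \emph{Theoret. Comput. Sci.} 150, 1995.

\bibitem{AMM23} J.~Ad\'amek, S.~Milius and L.~S. Moss. Terminal coalgebras in countably many steps. arXiv:2303.11071.

\bibitem{AR94} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.

\bibitem{ART88} J.~Ad\'amek, J.~Rosick\'y and V.~Trnkov\'a. Are all limit-closed subcategories of locally presentable categories reflective? In \emph{Lecture Notes in Math.} 1348, 1988.

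\bibitem{AS26} J.~Ad\'amek and L.~Sousa. Graduated categories of presheaves. arXiv:2609.30444.

\bibitem{AT11} J.~Ad\'amek and V.~Trnkov\'a. Initial algebras and terminal coalgebras in many-sorted sets. \emph{Math. Structures Comput. Sci.} 21, 2011.

\bibitem{BKKM22} H.~Beohar, B.~K\"onig, S.~K\"upper and C.~Mika-Michalski. Predicate and relation liftings for coalgebras with side effects: an application in coalgebraic modal logic. In \emph{CMCS}, 2022. arXiv:2110.09911.

\bibitem{BKKS20} H.~Beohar, B.~K\"onig, S.~K\"upper and A.~Silva. Conditional transition systems with upgrades. \emph{Sci. Comput. Program.} 186, 2020.

\bibitem{BKKSW18} H.~Beohar, B.~K\"onig, S.~K\"upper, A.~Silva and T.~Wi{\ss}mann. A coalgebraic treatment of conditional transition systems with upgrades. \emph{Log. Methods Comput. Sci.} 14(1:19), 2018. arXiv:1612.05002.

\bibitem{FV98} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.} 28, 1998.

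\bibitem{FMS21} C.~Ford, S.~Milius and L.~Schr\"oder. Behavioural preorders via graded monads. In \emph{LICS}, 2021. arXiv:2011.14339.

\bibitem{KMV11} P.~Karazeris, A.~Matzaris and J.~Velebil. Final coalgebras in accessible categories. \emph{Math. Structures Comput. Sci.} 21, 2011.

\bibitem{Lev11} P.~B. Levy. Similarity quotients as final coalgebras. In \emph{FoSSaCS}, 2011.

\bibitem{LBK24} D.~Luckhardt, H.~Beohar and S.~K\"upper. On Kleisli liftings and decorated trace semantics. In \emph{MFPS}, ENTICS 4, 2024.

\bibitem{MP89} M.~Makkai and R.~Par\'e. \emph{Accessible Categories: The Foundations of Categorical Model Theory}. American Mathematical Society, 1989.

\bibitem{Sta11} S.~Staton. Relating coalgebraic notions of bisimulation. \emph{Log. Methods Comput. Sci.} 7(1:13), 2011.

\bibitem{Wil20} T.~M. Wilson. Weak Vop\v{e}nka's Principle does not imply Vop\v{e}nka's Principle. \emph{Adv. Math.} 363, 2020. arXiv:1909.09333.

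\bibitem{Wil22} T.~M. Wilson. The large cardinal strength of weak Vop\v{e}nka's principle. \emph{J. Math. Log.} 22, 2022.

\bibitem{Wor99} J.~Worrell. Terminal sequences for accessible endofunctors. \emph{Electron. Notes Theor. Comput. Sci.} 19, 1999.

\end{thebibliography}

\end{document}
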